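\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\dN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\rr}{\mathcal R}
\newcommand{\St}{\mathsf S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\trel}{{\rm t}_{\textsc{rel}}}
\newcommand{\tmix}{{\rm t}_{\textsc{mix}}}
\newcommand{\tsep}{{\rm t}_{\textsc{sep}}}
\newcommand{\dtv}{{\rm d}_{\textsc{tv}}}
\newcommand{\dsep}{{\rm d}_{\textsc{sep}}}

\title{Total-variation cutoff for Activated Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
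\maketitle

\begin{abstract}
We study the total-variation mixing of Activated Random Walks on a network of $n$ sites with insertion and absorption. Under uniform insertion, we show that the mixing window is $O(n\log\log n)$ on every graph of bounded degree, whatever the sleep rate. This yields total-variation cutoff on finite subsets of non-amenable graphs and on wheel-like graphs, and it improves the known separation window there. On an arbitrary network, we bound the distance to equilibrium from both sides by the tail of one explicit statistic of the stationary state. We prove that this statistic concentrates when dissipation is weak, and deduce cutoff at the stationary density on every vertex-transitive graph with a sink whose relaxation time is negligible compared to its hitting time. These results solve a problem of Bristiel and Salez for two of their four families of examples, and for a third under this spectral condition.
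\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

In the \emph{Activated Random Walks} (ARW) model, active particles wander and may fall asleep when left alone, while sleepers wait for a visitor to wake them up \cite{RS,Rolla}. On a finite network with absorption, one obtains a Markov chain by alternately inserting a particle and letting the system come to rest. The speed at which this chain forgets its initial state is a basic test of the universality expected from a model of self-organized criticality.

Levine and Liang \cite{LL} found that the filling time of Internal Diffusion Limited Aggregation (IDLA) is a strong stationary time for the chain. Bristiel and Salez \cite{BS} showed that its tail equals the separation distance. They deduced that the separation window is $O(\sqrt{\trel\tsep})$, so that separation cutoff is equivalent to the product condition $\trel=o(\tsep)$. They applied this to four families: non-amenable graphs, transitive graphs with a sink, wheel-like graphs and Euclidean balls.

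Separation does not depend on the sleep rate, whereas total variation does, and \cite[Section 1.5]{BS} leaves total-variation cutoff at a fixed sleep rate as an open problem for all four families. Hoffman, Johnson, Junge and Meisel \cite{HJJM} solved it on the interval, using the one-dimensional density conjecture \cite{HJJ,Forien}. On the complete graph, the stationary number of particles is known in great detail \cite{JMT,JKM}. We are not aware of a total-variation cutoff result at a fixed sleep rate for the non-amenable or wheel-like examples, or for general transitive graphs. This paper provides such results.

\subsection{Setup}

\paragraph{Geometry.} Let $V$ be a set of $n\ge3$ sites and let $K$ be a sub-stochastic matrix on $V$. The missing mass $K(x,\dagger)=1-\sum_{y\in V}K(x,y)$ is sent to a cemetery $\dagger$, which we assume to be accessible from every site. No reversibility is required. We write $\cG=I+K+K^2+\cdots$ for the Green's function, and
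\[
h_z(x):=\frac{\cG(x,z)}{\cG(z,z)},\qquad h_z(B):=\sum_{x\in B}h_z(x),\qquad h_z(\dagger):=0 .
\]
Thus $h_z(x)$ is the probability that a $K$-walk from $x$ visits $z$. Given a probability measure $\nu$ on $V$, we set $p(z):=\sum_x\nu(x)h_z(x)$ and assume that $p$ is positive. When $\nu$ is uniform, $h_z(V)=np(z)$.

\paragraph{The ARW$(K,\lambda,\nu)$ chain.} Active particles perform rate-one $K$-walks. An active particle that is alone on its site falls asleep at rate $\lambda\in(0,\infty)$, and it wakes up when another particle arrives. A configuration without active particles is \emph{stable}. We identify it with the set of occupied sites, so that the state space is $\cX=2^V$. One step of the chain adds an active particle with law $\nu$ and runs the dynamics until stability. We denote by $P$ the transition matrix and by $\pi$ its invariant law, which does not depend on $\nu$ \cite{LL}.

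\paragraph{Distances and time scales.} We work with
\[
\dtv(t):=\max_{\eta\in\cX}\|P^t(\eta,\cdot)-\pi\|_{\textsc{tv}},\qquad
\tmix(\varepsilon):=\min\{t\in\dN\colon\dtv(t)\le\varepsilon\},
\]
and $\tmix:=\tmix(1/2)$. The separation distance $\dsep(t):=\max_{\eta,\xi}\{1-P^t(\eta,\xi)/\pi(\xi)\}$ defines $\tsep$ in the same way. A sequence of chains exhibits \emph{cutoff} if $\tmix(\varepsilon)-\tmix(1-\varepsilon)=o(\tmix)$ for each $\varepsilon\in(0,1/2)$. By \cite[Theorem 1]{BS}, the relaxation time is $\trel=\max_z1/p(z)$. As in \cite{BS}, we put $\rr:=\max_zh_z(V)/p(z)$, which equals $n$ for uniform $\nu$. The letter $C$ stands for universal constants, which may change from line to line.

\subsection{Main results}

\paragraph{Window and cutoff.} Our first result involves the network only through the Green's function at the rarely visited sites:
\[
\gamma:=\max\{\cG(x,x)\colon np(x)\le3\log n\},
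\]
with $\gamma:=1$ if there is no such site. We will see that $\gamma=O(\log n)$ on all graphs of bounded degree.

\begin{theorem}[Mixing window]\label{th:window}
Let $\nu$ be uniform. For all $K$, all $\lambda$ and all $\varepsilon\in(0,1/2)$,
\[
\tmix(\varepsilon)-\tmix(1-\varepsilon)\ \le\ Cn\log\left(\frac{\gamma\log n}{\varepsilon}\right).
\]
The same bound holds with $\tsep$ in place of $\tmix$.
\end{theorem}

A window of order $n$ already occurs for $K=0$, where the chain refreshes independent bits. So the bound cannot be improved by more than its logarithmic factor. The idea of controlling a window through a Poincar\'e inequality for the law at time $t$ appears in the work of Pedrotti and Salez \cite{PS}; see also \cite{BHS} for random walks on abelian groups. Here the main task is to find such an inequality that copes with the randomness of avalanches.

\paragraph{Mixing time.} To turn Theorem \ref{th:window} into a cutoff statement, we need a lower bound.

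\begin{theorem}[Remote sites delay mixing]\label{th:lower}
Let $\nu$ be uniform, and let $B\subseteq V$ be a non-empty set with $p_B:=\max_{x\in B}p(x)\le(\log n)/n$. For all $\lambda$,
\[
\tmix\ \ge\ \frac{\log|B|-C\log(2\gamma\log n)}{2p_B}.
\]
\end{theorem}

\paragraph{Profile.} When no site is remote, the obstruction to mixing is a lack of particles. We measure the number of insertions needed to build a configuration $\xi\in\cX$ by
\[
\Theta(\xi):=\max_{z\in V}\frac{h_z(\xi)}{p(z)}.
\]

\begin{theorem}[Distance to equilibrium]\label{th:profile}
For all $(K,\lambda,\nu)$, all $t\in\dN$ and all $a>0$,
\[
\pi\left(\sqrt\Theta\ge\sqrt t+2a\sqrt{\trel}\right)-2ne^{-a^2}\ \le\ \dtv(t)\ \le\ \pi\left(\sqrt\Theta>\sqrt t-2a\sqrt{\trel}\right)+2ne^{-a^2}.
\]
\end{theorem}

Take $a=\sqrt{2\log n}$ and let $n\to\infty$. If $\trel\log n=o(\tmix)$, then cutoff occurs if and only if $\Theta/\tmix\to1$ in $\pi$-probability. Since $\Theta\le\rr$, the theorem also refines the upper bound on $\tmix$ in \cite[Section 1.5]{BS}. The closest earlier result is \cite[Theorem 1.2]{HJJM}, which bounds the distance from above by the probability that some site is not visited, multiplied by a bound on the lifetime of the walks, plus an error term.

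\paragraph{Weak dissipation.} Our last result gives the required concentration when a typical walk forgets its starting point before it dies. Write $\zeta:=\frac1n\sum_\xi\pi(\xi)|\xi|$ for the stationary density.

\begin{theorem}[Cutoff at the stationary density]\label{th:weak}
Consider a sequence of networks with $n\to\infty$ and
\begin{equation}\label{weak}
\min_{z\in V}\frac{h_z(V)}{\log n}\to\infty,\qquad
\omega:=\max_{z\in V}\sum_{x\in V}\left|\frac{h_z(x)}{h_z(V)}-\frac1n\right|\to0 .
\end{equation}
For arbitrary $\lambda_n$ and $\nu_n$, we have $|\xi|/n-\zeta\to0$ in $\pi$-probability, and
\[
\forall\varepsilon\in(0,1),\qquad\tmix(\varepsilon)=(\zeta+o(1))\,\rr .
\]
Moreover $\zeta\ge\lambda_n/(1+\lambda_n)$, so there is cutoff whenever $\lambda_n$ is bounded away from $0$.
\end{theorem}

\subsection{Examples}

In this section $\nu$ is uniform and $K$ is simple random walk on a graph, killed on leaving $V$.

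\paragraph{Bounded-degree graphs.} Suppose that all sites have degree at most $d$, and fix $z\in V$. The effective resistance from $z$ to the outside of $V$ is $R=\cG(z,z)/\deg(z)$, and $h_z$ is the unit voltage. No edge carries more than the total current $1/R$, so $h_z$ drops by at most $1/R$ along each edge. Summing along a self-avoiding path from $z$ to the outside gives $h_z(V)\ge\sum_{i\ge0}(1-i/R)_+\ge R/2$. Hence $\gamma\le6d\log n$, and Theorems \ref{th:window} and \ref{th:lower} apply.

\begin{corollary}[Cutoff on bounded-degree graphs]\label{co:bounded}
On any sequence of graphs of bounded degree, and for any $\lambda_n$, the total-variation and separation windows are $O(n\log\log n)$. There is total-variation cutoff as soon as, for some $c>0$, at least $n^c$ sites satisfy a common bound $np(x)=o(\log n/\log\log n)$.
\end{corollary}

\paragraph{Non-amenable and wheel-like graphs.} The sum $\sum_xp(x)$ is at most the mean lifetime of a walk started from $\nu$. This lifetime is bounded for finite subsets of a fixed non-amenable graph of bounded degree \cite[Section 1.4]{BS}. It is at most $d$ on a wheel-like graph, where each site has degree at most $d$ and is adjacent to a sink. In both cases, half of the sites have $np(x)=O(1)$. The coupon-collector bound \eqref{coupon} below gives the matching upper bound on $\tmix$.

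\begin{corollary}[Cutoff on non-amenable and wheel-like graphs]\label{co:nonamenable}
In both settings, for any $\lambda_n$, the mixing time is of order $n\log n$, and there is total-variation cutoff with window $O(n\log\log n)$.
\end{corollary}

For comparison, \cite[Corollaries 1 and 3]{BS} give separation cutoff with window $O(n\sqrt{\log n})$.

\paragraph{Vertex-transitive graphs with a sink.} Let $G$ be a connected vertex-transitive graph with vertex set $V\cup\{o\}$, where $o$ is the sink. Consider the rate-one walk on $G$ without killing, started from the uniform law. Let $(H_r)$ be its semigroup, $t_G$ its inverse spectral gap, and $T_G$ the mean of the hitting time $\tau_o$.

Fix $z\in V$ and set $h_z(o)=0$. The average of $h_z$ over $G$ is $1/2$ \cite[Proposition 3]{Aldous}, so $h_z(V)=(n+1)/2$ and $H_rh_z$ is within $e^{-r/t_G}$ of $1/2$ in $L^2$. By the Markov property, $|h_z(x)-H_rh_z(x)|$ is at most the probability of reaching $\{o,z\}$ from $x$ by time $r$. The Aldous--Brown inequality \cite{AB} states that $|\PP(\tau_o>r)-e^{-r/T_G}|\le t_G/T_G$. Therefore
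\[
\frac1{n+1}\sum_{x}\left|h_z(x)-\frac12\right|\ \le\ e^{-r/t_G}+\frac{2(r+t_G)}{T_G}.
\]
Taking $r=\sqrt{t_GT_G}$ shows that \eqref{weak} holds when $t_G=o(T_G)$.

\begin{corollary}[Cutoff on transitive graphs with a sink]\label{co:transitive}
Fix $\lambda>0$. On any sequence of vertex-transitive graphs with $t_G=o(T_G)$, there is total-variation cutoff at time $\zeta n$.
\end{corollary}

There is no restriction on the degree. The corollary covers expanders, hypercubes, complete graphs and tori of dimension at least two. On all of them, the separation cutoff occurs at time $n$ \cite[Corollary 2]{BS}.

\subsection{Implications for the product condition}

The ideal statement would be that total-variation cutoff is equivalent to $\trel=o(\tmix)$ for all ARW chains. We do not prove this. The condition is necessary \cite[Section 1.5]{BS}. With uniform insertion on bounded-degree graphs for which $\trel$ is of order $n$, Corollary \ref{co:bounded} shows that it is sufficient up to a factor $\log\log n$. When $\trel\log n=o(\tmix)$, Theorem \ref{th:profile} reduces the question to the concentration of $\Theta$, which we establish only under \eqref{weak}. In particular, our cutoff results do not cover Euclidean balls, or transitive graphs that resemble a cycle in the sense that $t_G$ and $T_G$ are comparable.

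\section{Proofs}

Section \ref{sec:stacks} collects the tools of the site-wise construction. Section \ref{sec:poincare} proves a Poincar\'e inequality for the chain out of equilibrium, from which Theorems \ref{th:window} and \ref{th:lower} are derived in Sections \ref{sec:window} and \ref{sec:lower}. The proofs of Theorems \ref{th:profile} and \ref{th:weak}, in Sections \ref{sec:profile} and \ref{sec:weak}, do not use this inequality.

\subsection{Stacks and forced walks}\label{sec:stacks}

Put $q:=\lambda/(1+\lambda)$. Each site $x$ carries an infinite stack of independent instructions. An instruction is ``sleep'' with probability $q$, and ``go to $y$'' with probability $(1-q)K(x,y)$ for $y\in V\cup\{\dagger\}$. To \emph{topple} an occupied site is to apply its first unused instruction to one of its particles, after waking it if necessary. A ``sleep'' has no effect unless the particle is alone. The toppling is \emph{legal} if the particle was already active. The \emph{odometer} of a sequence of topplings counts the topplings at each site.

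We write $\delta_x$ for one active particle at $x$, with $\delta_\dagger=0$, and $\one_B:=\sum_{x\in B}\delta_x$. Adding an active particle to a site wakes any sleeper there. We use the following facts from \cite{RS,Rolla,LL}.
\begin{enumerate}[(A)]
\item \emph{Abelian property.} All legal sequences that stabilize a configuration $\sigma$ have the same odometer $N$ and the same result $\St(\sigma)$, which has the law of the ARW stabilization. Adding active particles cannot decrease $N$. This remains true if the ``sleep'' instructions are ignored on a given set of sites.
\item \emph{Markov property.} If each toppling, and the decision to stop, depend only on instructions already used and on independent randomness, then the unused instructions form fresh stacks, independent of the past.
\item \emph{Exact sampling.} If $\sigma$ has an active particle on every site, then $\St(\sigma)$ has law $\pi$.
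\end{enumerate}
By (A) and (B), $P^t(\eta,\cdot)$ is the law of $\St(\eta+\sigma)$, where $\sigma$ consists of $t$ independent $\nu$-distributed active particles. For uniform $\nu$, (C) then gives the coupon-collector bound
\begin{equation}\label{coupon}
\dtv(t)\le ne^{-t/n},\qquad\text{hence}\qquad\tmix\le2n\log n.
\end{equation}

For $u\in\dN^V$, let $m_u(x)$ be the number of particles of $\sigma$ at $x$, plus the arrivals and minus the departures prescribed by the first $u(y)$ instructions of each stack $y$. We say that $u$ \emph{settles} $\sigma$ if, for each $x$, either $m_u(x)=0$, or $m_u(x)=1$ and the $u(x)$-th instruction at $x$ is ``sleep''. When $u(x)=0$, the last condition means that $\sigma$ has a sleeper at $x$. Any sequence of topplings that ends in a stable configuration, legal or not, has an odometer that settles $\sigma$. We recall the least action principle \cite{Rolla} in this form.

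\begin{lemma}[Least action]\label{lm:least}
If $u$ settles $\sigma$, then $N\le u$.
\end{lemma}
\begin{proof}
Otherwise, a legal sequence with odometer $w\le u$ is followed by a legal toppling of a site $x$ with $w(x)=u(x)$. Then $1\le m_w(x)\le m_u(x)\le1$. So $x$ holds one particle, and the last instruction used there was ``sleep'' (or none was used and $x$ started with a sleeper). Nothing has left $x$ since, so this particle was alone and has had no visitor. It is therefore asleep, a contradiction.
\end{proof}

To \emph{force} a particle is to topple the site where it stands, again and again, until it dies. Its trajectory is a $K$-walk. Let $L$ be the odometer obtained by forcing all particles of $\sigma$. Suppose that some sequence of topplings with odometer $v$ turns $\sigma$ into $\sigma'$. Applying (A) with all ``sleep'' instructions ignored, we get
\begin{equation}\label{split}
L=v+L',
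\end{equation}
where $L'$ is the odometer obtained by forcing $\sigma'$ with the unused stacks. Below, $v<N$ means strict inequality at every site.

\begin{lemma}[Forcing]\label{lm:force}
Let $\sigma$ have no sleeper, and let $\sigma'$ be obtained by forcing some of its particles, with odometer $v$. Let $N'$ and $\St'(\sigma')$ be the odometer and the result of stabilizing $\sigma'$ with the unused stacks.
\begin{enumerate}[(i)]
\item We have $N\le v+N'$ and $|\St(\sigma)|\ge|\St'(\sigma')|$.
\item If $v<N$, then $N=v+N'$ and $\St(\sigma)=\St'(\sigma')$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $v+N'$ settles $\sigma$, and the number of deaths is non-decreasing in the odometer. This gives (i). If $v<N$, then $N-v$ settles $\sigma'$ for the unused stacks, so $N'\le N-v$.
\end{proof}

\begin{lemma}[Concentration of forced odometers]\label{lm:conc}
Force finitely many particles whose starting points are independent of each other and of the stacks. Let $\kappa$ be the expected number of them that visit $z$, and set $\widehat L(z):=(1-q)L(z)/\cG(z,z)$. For $a>0$, each of the events
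\[
\left\{\widehat L(z)^{1/2}\ge\sqrt\kappa+a\right\},\qquad\left\{\widehat L(z)^{1/2}\le\sqrt\kappa-a\right\}
\]
has probability at most $e^{-a^2}$. The same holds if $\widehat L(z)$ is replaced by the total number of visits to $z$ divided by $\cG(z,z)$.
\end{lemma}
\begin{proof}
The particles contribute independently. One that visits $z$ uses a geometric number $J\ge1$ of instructions there, with parameter $r=(1-q)/\cG(z,z)$. For $\theta<1$,
\[
\EE[e^{\theta rJ}]=\frac r{e^{-\theta r}-1+r}\le\frac1{1-\theta},
\qquad\text{so}\qquad
\EE\big[e^{\theta\widehat L(z)}\big]\le\exp\left(\frac{\kappa\theta}{1-\theta}\right).
\]
Apply Chernoff's bound with $1-\theta=\sqrt\kappa/(\sqrt\kappa\pm a)$; the degenerate cases are trivial or follow by taking limits. The last claim is the case $q=0$.
\end{proof}

\subsection{A Poincar\'e inequality out of equilibrium}\label{sec:poincare}

From here to the end of Section \ref{sec:lower}, $\nu$ is uniform and
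\[
b:=3\log n,\qquad U:=\{x\in V\colon h_x(V)\le b\},\qquad\beta:=b\gamma .
\]
For $g\colon\cX\to\mathbb R$ and any configuration $\sigma$, write $\bar g(\sigma):=\EE[g(\St(\sigma))]$. Define Markov operators by $A_xg(\xi):=\bar g(\xi+\delta_x)$, with $A_\dagger=I$, and put $A^B:=\prod_{x\in B}A_x$. They commute by (A) and (B), and $P=\frac1n\sum_xA_x$. We use two gradients:
\[
\nabla_x:=A_x-I,\qquad D_x:=A_x-\sum_{y\in V\cup\{\dagger\}}K(x,y)A_y=\nabla_x-\sum_{y\in V}K(x,y)\nabla_y .
\]
When two particles share a site, one of them can legally be made to jump. This says that
\begin{equation}\label{key}
A_xD_x=0 .
\end{equation}

We call $g$ \emph{blind} if $D_zg=0$ for all $z\notin U$. This property is preserved by each $A_y$. If $U$ is empty, then blind functions are constant and the estimates on $U$ below are void.

Let $Q(x,y)$ be the probability that a $K$-walk from $x\in U$ first returns to $U$ at $y$. Then $(I-Q)^{-1}$ is the restriction of $\cG$ to $U^2$. If $g$ is blind, then $y\mapsto\nabla_yg(\xi)$ is harmonic outside $U$ and vanishes at $\dagger$. Viewing the gradients at $\xi$ as vectors indexed by $U$, we obtain
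\begin{equation}\label{DQ}
Dg(\xi)=(I-Q)\nabla g(\xi).
\end{equation}
We equip $\mathbb R^U$ with the norm $\|\varphi\|^2:=\sum_{x\in U}\mu(x)\varphi(x)^2$, where $\mu(x):=\sum_{y\in U}\cG(y,x)$. Note that $1\le\mu(x)\le h_x(V)\cG(x,x)\le\beta$ and $\mu Q=\mu-1$. By Jensen's inequality, $\|Q\varphi\|^2\le(1-1/\beta)\|\varphi\|^2$. Hence
\begin{equation}\label{norms}
\|I-Q\|\le2,\qquad\|(I-Q)^{-1}\|\le2\beta .
\end{equation}

\begin{prop}[Poincar\'e inequality]\label{pr:poincare}
Let $g$ be blind. Let $\xi$ have law $\pi$, or law $P^t(\eta,\cdot)$ with $\eta\in\cX$ and $t\le2n\log n$. Then
\[
\Var\,g(\xi)\ \le\ C\beta^3\,\Gamma(g),\qquad\text{where}\qquad\Gamma(g):=\max_{\chi\in\cX}\sum_{y\in U}\big(\nabla_yg(\chi)\big)^2 .
\]
\end{prop}

\begin{proof}
In both cases $\xi=\St(\sigma)$, where $\sigma$ consists of a deterministic configuration with at most one particle per site, together with $t$ independent uniform particles. For $\pi$, we take $\one_V$ and $t=0$.

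\emph{Step 1: no sleep outside $U$.} Consider the modified dynamics in which particles outside $U$ are always active. For $z\notin U$ and any configuration $\chi$, blindness gives
\[
\bar g(\chi+\delta_z)=\sum_{y}K(z,y)\,\bar g(\chi+\delta_y).
\]
If $\chi$ is empty at $z$, compare this identity with the effect of one legal toppling at $z$. We find that $\bar g(\chi+\delta_z)$ is unchanged when the particle at $z$ is put to sleep. Thus $\bar g$ is a bounded martingale under the modified dynamics.

Let $\xi'$ be the modified stabilization of $\xi$. Then $g(\xi)=\EE[g(\xi')\mid\xi]$, so $\Var\,g(\xi)\le\Var\,g(\xi')$. A legal toppling is also legal for the modified dynamics. By (A) and (B), we may therefore generate $\xi'$ directly as the modified stabilization of $\sigma$.

\emph{Step 2: an exploration.} We do this through steps of two kinds. A \emph{move} carries one particle to a random point $Y\in U\cup\{\dagger\}$. A \emph{toss} reveals whether the next instruction of a lone active particle is ``sleep''.

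We first move the $t$ random particles and the deterministic particles lying outside $U$, one at a time, to their first position in $U\cup\{\dagger\}$. The starting point of a random particle is revealed only during its move. Then, while some $x\in U$ holds an active particle, we pick the first such site in a fixed order. If it holds several particles, we move one of them to its next position in $U\cup\{\dagger\}$. If it holds one, we toss, and we move the particle if it does not fall asleep.

The variance of $g(\xi')$ is the expected sum of the conditional variances of the increments of its Doob martingale. We bound these in turn, writing $\mathcal F$ for the past of a step.

For a move, put
\[
F(y):=\EE[g(\xi')\mid\mathcal F,Y=y],\qquad F(y,y'):=\EE[A_{y'}g(\xi')\mid\mathcal F,Y=y].
\]
Since $A_{y'}g$ is blind, $F(y,y')$ is the mean of $\bar g$ at the configuration formed by all the other particles, one particle at $y$ and one at $y'$. It is therefore \emph{symmetric} in $(y,y')$. Let $Y'$ be a conditionally independent copy of $Y$. By symmetry and Jensen's inequality,
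\begin{align*}
\Var(F(Y)\mid\mathcal F)&=\tfrac12\,\EE\big[(F(Y)-F(Y'))^2\mid\mathcal F\big]\\
&\le2\,\EE\big[(F(Y,Y')-F(Y))^2\mid\mathcal F\big]\\
&\le2\sum_{y\in U}\PP(Y=y\mid\mathcal F)\,\EE\big[(\nabla_yg(\xi'))^2\mid\mathcal F\big].
\end{align*}

For a toss at $x$, let $\chi$ be the configuration of the other particles. The conditional mean of $A_xg(\xi')$ is $\bar g(\chi+2\delta_x)$ if the particle falls asleep, and $\sum_yK(x,y)\bar g(\chi+\delta_y+\delta_x)$ otherwise. These are equal by \eqref{key}. So the martingale increments of $g(\xi')$ and of $\nabla_xg(\xi')$ at this step are opposite, and their conditional variance is at most $\EE[(\nabla_xg(\xi'))^2\mid\mathcal F]$.

Summing over all steps, we arrive at
\begin{equation}\label{weighted}
\Var\,g(\xi')\le\EE\sum_{y\in U}w(y)\big(\nabla_yg(\xi')\big)^2\le\Gamma(g)\,\EE\Big[\max_{y\in U}w(y)\Big],
\end{equation}
where $w(y)$ is the number of tosses at $y$, plus twice the sum of $\PP(Y=y\mid\mathcal F)$ over all moves.

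\emph{Step 3: the weights.} Let $\ell(x)$ be the number of visits to $x$ when all of $\sigma$ is forced, and let $\ell_\star:=\max_{x\in U}\ell(x)$. By \eqref{split}, at most $\ell(x)$ moves start from $x$ in the second phase. Two tosses at $y$ are separated by an arrival, so there are at most $\ell(y)$ of them.

For $y\in U$, the expected number of forced particles that visit $y$ is at most $h_y(V)+tp(y)\le b^2$. This also bounds the sum of $\PP(Y=y\mid\mathcal F)$ over the moves of the first phase. Since $Q(x,y)\le h_y(x)$, the same sum over the second phase is at most $b\ell_\star$. Hence $w(y)\le(1+2b)\ell_\star+2b^2$.

Finally, Lemma \ref{lm:conc} gives $\PP(\ell_\star\ge\gamma(b+a)^2)\le ne^{-a^2}$ for all $a>0$, so $\EE[\ell_\star]\le C\gamma b^2$. Inserting this into \eqref{weighted} completes the proof.
\end{proof}

We will combine this estimate with the following consequence of Chebyshev's inequality. If a function has variance at most $v$ under two laws, and its two means differ by $\Delta$, then
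\begin{equation}\label{cheb}
\text{the total-variation distance between these laws is at least }1-8v/\Delta^2 .
\end{equation}

\subsection{Proof of Theorem \ref{th:window}}\label{sec:window}

We show that running the chain for a few multiples of $n$ steps turns any bounded function into a nearly blind one, whose gradient is exponentially small.

\begin{prop}[Smoothing]\label{pr:smooth}
For $f\colon\cX\to[0,1]$ and $s\in\dN$, there is a blind function $g$ such that
\[
0\le P^{10n+s}f-g\le\frac3{n^2},\qquad\Gamma(g)\le8\beta^3e^{-s/n}.
\]
\end{prop}

\begin{proof}
Let $(\cS_k)$ be the IDLA chain. At each step, a $K$-walk starts from $\nu$, and its first position outside the current set is added to that set, unless this position is $\dagger$. By \eqref{key}, $x\mapsto A^BA_x$ is harmonic on $B$. Consequently,
\begin{equation}\label{idla}
P^kA^B=\EE\big[A^{\cS_k}\mid\cS_0=B\big].
\end{equation}

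\emph{Step 1: blindness.} Start from $\cS_0=\emptyset$. Let $E$ be the event that $\cS_{9n}$ contains $V\setminus U$, and that a further step would enlarge it with probability at most $1/2$. We claim that $\PP(E^c)\le3/n^2$.

For the first requirement we use the argument of \cite{LBG}, as adapted in \cite{LL,BS}. Realize $\cS_{9n}$ by topplings, and then force the particles that have settled. If $z\notin\cS_{9n}$, then $z$ was not toppled in the first stage, so $L(z)=L'(z)$ in \eqref{split}. In Lemma \ref{lm:conc}, the parameter $\kappa$ equals $9h_z(V)$ for $L$, and is at most $h_z(V)$ for $L'$. Taking $a=\sqrt{h_z(V)}$ gives $\PP(z\notin\cS_{9n})\le2e^{-b}=2n^{-3}$ for $z\notin U$.

If the second requirement fails, then each of the $9n$ steps had conditional probability more than $1/2$ of enlarging the set, although at most $n$ of them did. This has probability at most $\PP(\mathrm{Bin}(9n,1/2)\le n)\le e^{-2n}$. The claim follows. Now define
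\[
f_1:=\EE\big[\one_EA^{\cS_{9n}}f\big],\qquad f_2:=P^nf_1,\qquad g:=P^sf_2 .
\]
These functions are blind by \eqref{key}, and $0\le P^{10n+s}f-g\le\PP(E^c)$ by \eqref{idla}.

\emph{Step 2: a bounded gradient.} On $E$, the IDLA chain has holding probability at least $1/2$ at all times after $9n$. So $k$ further steps amount to $\mathrm{Bin}(k,1/2)$ steps of another chain. By \eqref{idla},
\[
|Pf_2-f_2|\le\big\|\mathrm{Bin}(n+1,\tfrac12)-\mathrm{Bin}(n,\tfrac12)\big\|_{\textsc{tv}}\le\frac1{2\sqrt n}.
\]
Next, fix $\xi\in\cX$, and let $X_0,\dots,X_n$ be independent uniform sites. The random variable $\Psi:=A_{X_0}\cdots A_{X_n}f_1(\xi)$ lies in $[0,1]$ and satisfies $\EE[\Psi\mid X_i]=A_{X_i}f_2(\xi)$. These $n+1$ conditional expectations are orthogonal once centered, so their variances add up to at most $\Var\,\Psi\le1/4$. Hence
\[
\sum_{y\in V}\big(\nabla_yf_2(\xi)\big)^2=\sum_{y\in V}\big(A_yf_2(\xi)-Pf_2(\xi)\big)^2+n\big(Pf_2(\xi)-f_2(\xi)\big)^2\le\frac12 .
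\]
By \eqref{DQ} and \eqref{norms}, this implies $\|Df_2(\xi)\|^2\le2\beta$ for every $\xi$.

\emph{Step 3: exponential decay.} Take independent uniform sites $X_1,\dots,X_s$. Then
\[
D_zg=\EE[A_{X_1}\cdots A_{X_s}D_zf_2],
\]
and the integrand vanishes by \eqref{key} as soon as some $X_i$ equals $z$. The Cauchy--Schwarz and Jensen inequalities give
\[
(D_zg)^2\le e^{-s/n}P^s\big[(D_zf_2)^2\big].
\]
Summing against $\mu$ yields $\|Dg(\xi)\|^2\le2\beta e^{-s/n}$. By \eqref{DQ} and \eqref{norms} again, $\|\nabla g(\xi)\|^2\le8\beta^3e^{-s/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:window}]
We look for an integer $T\le Cn\log(\beta/\varepsilon)$, not depending on $\lambda$, such that
\begin{equation}\label{goal}
\dtv(t)\le1-\varepsilon\quad\Longrightarrow\quad\dtv(t+T)\le\varepsilon .
\end{equation}
If $n^2<6/\varepsilon$, this follows from \eqref{coupon}. Assume that $n^2\ge6/\varepsilon$. By monotonicity we may take $t=\tmix(1-\varepsilon)$, so that $t\le2n\log n$.

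Put $T=10n+s$, and suppose that $\dtv(t+T)>\varepsilon$. Then $P^{t+T}f(\eta)-\pi f>\varepsilon$ for some $\eta\in\cX$ and $f\colon\cX\to[0,1]$. The function $g$ of Proposition \ref{pr:smooth} satisfies $P^tg(\eta)-\pi g>\varepsilon/2$. By Proposition \ref{pr:poincare}, its variance is at most $C\beta^6e^{-s/n}$ under both $P^t(\eta,\cdot)$ and $\pi$. So \eqref{cheb} gives
\[
\dtv(t)\ge1-C\beta^6\varepsilon^{-2}e^{-s/n}.
\]
This exceeds $1-\varepsilon$ for a suitable $s\le Cn\log(\beta/\varepsilon)$, which proves \eqref{goal}.

For separation, recall from \cite[Proposition 1 and Section 1.5]{BS} that $\dsep(t)$ does not depend on $\lambda$, that $\dtv(t)\le\dsep(t)$, and that $\dtv(t)\to\dsep(t)$ as $\lambda\to\infty$. If $\dsep(t)\le1-\varepsilon$, then \eqref{goal} applies for every $\lambda$. Letting $\lambda\to\infty$ gives $\dsep(t+T)\le\varepsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}\label{sec:lower}

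We follow Wilson's method \cite{Wilson}, with the following eigenfunctions. Fix $x\in V$ and put $c_x:=1/(\lambda\cG(x,x))$. Give weight $1-h_x(y)$ to every particle located at $y$, with one exception: a sleeping particle at $x$ has weight $-c_x$. Let $\phi_x(\sigma)$ be the product of the weights of the particles in $\sigma$.

\begin{lemma}[Eigenfunctions]\label{lm:eigen}
For all $x,y\in V$, we have $A_y\phi_x=(1-h_x(y))\phi_x$ on $\cX$.
\end{lemma}
\begin{proof}
Adding an active particle at $y$ multiplies $\phi_x$ by $1-h_x(y)$, so it suffices to check that legal topplings preserve the mean of $\phi_x$. At a site other than $x$, this holds because $h_x$ is harmonic there. If $x$ holds several particles, then $\phi_x$ vanishes before and after $x$ is toppled. If $x$ holds one active particle, then $\phi_x$ vanishes before the toppling, and its mean afterwards is a multiple of
\[
-qc_x+(1-q)\sum_{y\in V\cup\{\dagger\}}K(x,y)(1-h_x(y))=-qc_x+\frac{1-q}{\cG(x,x)}=0 .\qedhere
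\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
Let $\psi_x:=\phi_x/\max(1,c_x)$, so that $|\psi_x|\le1$. Lemma \ref{lm:eigen} shows that $P\psi_x=(1-p(x))\psi_x$, that $\pi\psi_x=0$, and that $D_z\psi_x=0$ for $z\ne x$.

We first find $B'\subseteq B$ and $\eta\in\cX$ such that the numbers $(\psi_x(\eta))_{x\in B'}$ have a common sign and
\[
\sum_{x\in B'}|\psi_x(\eta)|\ge\frac{|B|}{8b}.
\]
If at least half of the sites in $B$ have $c_x\le1$, take these sites as $B'$, and take $\eta=\emptyset$. Otherwise, let $\eta=B'$ contain each $x\in B$ with $c_x>1$ independently with probability $1/(2b)$. For $x\in\eta$,
\[
-\psi_x(\eta)=\prod_{y\in\eta\setminus\{x\}}(1-h_x(y)),
\]
whose conditional mean is at least $1-h_x(V)/(2b)\ge1/2$. So some realization of $\eta$ is suitable.

Since $B\subseteq U$, the function $g:=\sum_{x\in B'}\psi_x$ is blind. Moreover $|\nabla_yg|\le\sum_{x\in B}\cG(y,x)$, so \eqref{norms} gives $\Gamma(g)\le4\beta^3|B|$. Let $t=\tmix$. By Proposition \ref{pr:poincare}, the variance of $g$ is at most $C\beta^6|B|$ under both $P^t(\eta,\cdot)$ and $\pi$. The two means differ by at least $(1-p_B)^t|B|/(8b)$. As $\dtv(t)\le1/2$, we deduce from \eqref{cheb} that
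\[
(1-p_B)^{2t}|B|\le C\beta^8 .
\]
The theorem follows, because $-\log(1-p_B)\le p_B+p_B^2$ and $tp_B^2\le2(\log n)^3/n\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{th:profile}}\label{sec:profile}

From now on, $\nu$ is arbitrary. Let $\sigma$ consist of $t$ independent $\nu$-distributed active particles. The expected number of their walks that visit $z$ is $tp(z)$. We will use the bound $p(z)\trel\ge1$.

\paragraph{Lower bound.} Let $\xi=\St(\sigma)$, which has law $P^t(\emptyset,\cdot)$. By \eqref{split}, the forced odometer $L$ of $\sigma$ dominates the forced odometer $L'$ of $\xi$. Apply Lemma \ref{lm:conc} to $L$, and to $L'$ conditionally on $\xi$. With probability at least $1-2ne^{-a^2}$,
\[
\forall z\in V,\qquad\sqrt{h_z(\xi)}-a<\widehat{L'}(z)^{1/2}\le\widehat L(z)^{1/2}<\sqrt{tp(z)}+a .
\]
On this event $\sqrt{\Theta(\xi)}<\sqrt t+2a\sqrt{\trel}$, which gives the lower bound.

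\paragraph{Upper bound.} Let $N$ and $\xi$ be the odometer and the result of stabilizing $\one_V+\sigma$. By (C), $\xi$ has law $\pi$. With the same stacks, force the particles of $\one_V$, and call the resulting odometer $v$. By \eqref{split},
\[
v+L_1=N+L_2,
\]
where $L_1$ and $L_2$ are forced odometers of $\sigma$ and of $\xi$, each using fresh stacks. Suppose that $\sqrt{\Theta(\xi)}\le\sqrt t-2a\sqrt{\trel}$. By Lemma \ref{lm:conc}, outside an event of probability $2ne^{-a^2}$, we then have
\[
\forall z\in V,\qquad\widehat{L_2}(z)^{1/2}<\sqrt{h_z(\xi)}+a\le\sqrt{tp(z)}-a<\widehat{L_1}(z)^{1/2},
\]
and therefore $v<N$. It remains to prove that $\dtv(t)$ is at most the probability that $v<N$ fails.

Fix $\eta\in\cX$, and let $\St'$ denote stabilization with the stacks left unused by $v$. Assume that $v<N$. By Lemma \ref{lm:force}(ii), the $\St'$-odometer of $\sigma$ is positive everywhere. So is that of $\eta+\sigma$, since it is at least as large. A function that is positive everywhere settles $\eta+\sigma$ if and only if it settles $\one_\eta+\sigma$. By Lemma \ref{lm:least}, $\St'(\eta+\sigma)=\St'(\one_\eta+\sigma)$; this is the preemptive abelian property of \cite{HJJM}.

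The odometer of $\one_V+\one_\eta+\sigma$ is at least $N>v$, so Lemma \ref{lm:force}(ii) applies once more:
\[
\St'(\eta+\sigma)=\St(\one_V+\one_\eta+\sigma)\qquad\text{on the event }\{v<N\}.
\]
The left-hand side has law $P^t(\eta,\cdot)$ and the right-hand side has law $\pi$. The coupling inequality concludes the proof.\qed

\subsection{Proof of Theorem \ref{th:weak}}\label{sec:weak}

The main step is to show that $M:=|\St(\one_V)|$ concentrates. If $M$ can be large, then some large set of particles has a small chance of falling asleep almost without loss. Removing a few particles raises this chance by a power. The gain is then enough for repeated attempts to succeed.

The power gain holds on every network. Its proof is an adapted form of the Loomis--Whitney argument based on H\"older's inequality; compare \cite{Finner}.

\begin{lemma}[Removing a particle]\label{lm:ghost}
Fix $\ell\in\dN$, and let $\varrho(B)$ be the probability that at most $\ell$ particles die in the stabilization of $\one_B$. Every non-empty $B\subseteq V$ contains a site $x$ such that
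\[
\varrho(B\setminus\{x\})\ge\varrho(B)^{1-1/|B|}.
\]
\end{lemma}

\begin{proof}
Let $k=|B|$. We may assume that $k\ge2$ and $\varrho(B)>0$. Label the particles by their starting sites. Stabilize $\one_B$ by repeatedly giving a fresh instruction to the active particle with the smallest label. This is an absorbing Markov chain on labelled configurations. Let $E$ be the event that it is absorbed with at most $\ell$ deaths, and let $H$ be the probability of $E$ as a function of the current state.

For $x\in B$, define a law $\PP_x$ as follows. When it is the turn of particle $x$ and $H>0$, multiply the transition probabilities by $H(\text{new state})/H(\text{old state})$. Leave all other transitions unchanged. On $E$, the density $Z_x$ of $\PP_x$ is the product of these ratios over the steps of particle $x$. So $\prod_{x\in B}Z_x$ telescopes to $1/\varrho(B)$ on $E$, and H\"older's inequality gives
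\[
\varrho(B)^{1-1/k}=\EE\Big[\one_E\prod_{x\in B}Z_x^{1/k}\Big]\le\prod_{x\in B}\PP_x(E)^{1/k}.
\]

It remains to see that $\PP_x(E)\le\varrho(B\setminus\{x\})$. To realize $\PP_x$, let the particles other than $x$ read their instructions from the stacks, while $x$ uses independent randomness. On $E$, each surviving particle other than $x$ ends up alone on its site. The last instruction read from that stack is the ``sleep'' that put this particle to rest for good. Hence the odometer of these particles settles $\one_{B\setminus\{x\}}$, with at most $\ell$ deaths. By Lemma \ref{lm:least}, the stabilization of $\one_{B\setminus\{x\}}$ with the same stacks also has at most $\ell$ deaths.
\end{proof}

We now assume \eqref{weak}. It implies that for all $B\subseteq V$ and $z\in V$,
\begin{equation}\label{flat}
\left|\frac{h_z(B)}{h_z(V)}-\frac{|B|}n\right|\le\omega .
\end{equation}

\begin{lemma}[Comparison of odometers]\label{lm:compare}
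Fix $\theta\in(0,1)$ and put $j:=\lceil\theta n\rceil$. Let $B\subseteq B'\subseteq V$. Let $N$ and $\xi$ be the odometer and the result of stabilizing $\one_{B'}$, and let $v$ be the odometer obtained by forcing $\one_{B'\setminus B}$ with the same stacks. For $n$ large enough, uniformly in $B$ and $B'$, both implications
\[
|\xi|\le|B|-j\ \Longrightarrow\ v<N,\qquad|\xi|\ge|B|+j\ \Longrightarrow\ N<v
\]
hold outside an event of probability $4/n$.
\end{lemma}

\begin{proof}
By \eqref{split}, $v+L_1=N+L_2$, where $L_1$ and $L_2$ are forced odometers of $B$ and of $\xi$. Take $a=\sqrt{2\log n}$ in Lemma \ref{lm:conc}. Outside an event of probability $4/n$, for all $z$, the numbers $\widehat{L_1}(z)^{1/2}$ and $\widehat{L_2}(z)^{1/2}$ are at distance less than $a$ from $\sqrt{h_z(B)}$ and $\sqrt{h_z(\xi)}$ respectively. If $|B|$ and $|\xi|$ differ by at least $j$, then by \eqref{flat} these two square roots are ordered in the same way and differ by at least $\frac12(\theta-2\omega)\sqrt{h_z(V)}$. By \eqref{weak}, this exceeds $2a$ for large $n$.
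\end{proof}

\begin{prop}[Concentration of the number of particles]\label{pr:conc}
Fix $\alpha,\delta\in(0,1)$. For $n$ large enough and every integer $k$,
\[
\PP(M\ge k)\ge\alpha\quad\Longrightarrow\quad\PP(M\ge k-2\delta n)\ge1-\alpha .
\]
\end{prop}

\begin{proof}
We may assume that $2\delta n\le k\le n$. Let $\theta\in(0,\delta/4)$ be a constant to be chosen, put $j=\lceil\theta n\rceil$, and define $\varrho$ as in Lemma \ref{lm:ghost} with $\ell=2j$.

\emph{Step 1: a set with a small chance.} By the pigeonhole principle, there is an integer $l\in[k,n]$ with $\PP(l\le M<l+j)\ge\alpha\theta/2$. Choose any set $B$ of size $\min(l+2j,n)$. If $B=V$, then $\varrho(B)\ge\alpha\theta/2$. Otherwise, apply Lemma \ref{lm:compare} with $B'=V$, and then Lemma \ref{lm:force}(ii). On the event $\{l\le M<l+j\}$, up to probability $4/n$, stabilizing $\one_B$ with the unused stacks leaves exactly $M\ge|B|-2j$ particles. In both cases, for large $n$,
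\[
|B|\ge k\qquad\text{and}\qquad\varrho(B)\ge\alpha\theta/3 .
\]

\emph{Step 2: the power gain.} Iterating Lemma \ref{lm:ghost} produces nested subsets $\widetilde B\subseteq B$, one of each size, with $\varrho(\widetilde B)\ge\varrho(B)^{|\widetilde B|/|B|}$. Let $m:=\lfloor\delta/(4\theta)\rfloor$, and select among them $B_0\supset\dots\supset B_m$ with $|B_i|=|B|-\lceil\delta n\rceil-3ji$. For large $n$,
\[
|B_i|\ge k-2\delta n\qquad\text{and}\qquad\varrho(B_i)\ge(\alpha\theta/3)^{1-\delta}\qquad(0\le i\le m).
\]

\emph{Step 3: repeated attempts.} Starting from $\one_V$, force the particles of $V\setminus B_0$, then those of $B_0\setminus B_1$, and so on. Let $\mathcal F_i$ be generated by the instructions used until only $\one_{B_i}$ is left. For $i<m$, consider the stabilization of $\one_{B_i}$ with the stacks unused at that moment. Let $E_i$ be the event that it has at most $2j$ deaths and reads only instructions that are consumed when $B_i\setminus B_{i+1}$ is forced.

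Then $E_i\in\mathcal F_{i+1}$. Since $|B_i|-2j=|B_{i+1}|+j$, Lemma \ref{lm:compare} gives $\PP(E_i\mid\mathcal F_i)\ge\varrho(B_i)-4/n$. On $E_i$, Lemma \ref{lm:force}(i) shows that $M\ge|B_i|-2j\ge k-2\delta n$. Therefore
\[
\PP(M<k-2\delta n)\le\left(1-(\alpha\theta/3)^{1-\delta}+4/n\right)^m .
\]
As $\theta\to0$, we have $m\theta^{1-\delta}\to\infty$. So we can choose $\theta=\theta(\alpha,\delta)$ for which the right-hand side is at most $\alpha$ when $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:weak}]
By (C), $M$ is distributed as $|\xi|$ under $\pi$. Since $0\le M\le n$, Proposition \ref{pr:conc} implies that $M/n-\zeta\to0$ in probability. By \eqref{flat},
\[
\left|\frac{\Theta(\xi)}\rr-\frac{|\xi|}n\right|\le\omega,
\]
so $\Theta/\rr-\zeta\to0$ in $\pi$-probability. Moreover $\trel\le\rr/\min_zh_z(V)=o(\rr/\log n)$. Theorem \ref{th:profile} with $a=\sqrt{2\log n}$ now gives $\tmix(\varepsilon)=(\zeta+o(1))\rr$.

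The bound $\zeta\ge q$ is the weak stabilization argument of \cite{ST}. Fix $x\in V$ and perform legal topplings from $\one_V$, but never topple $x$ while it holds a single particle. When no such toppling is left, the only active particle is at $x$. The next instruction there is ``sleep'' with probability $q$, so $\pi(x\in\xi)\ge q$.
\end{proof}

\end{document}
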